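\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Sharper bounds in the finitary Vitali covering lemma for cubes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denote by $\Gamma_d$ the fraction of the volume of a finite union of axis-parallel cubes in $\R^d$ that can always be captured by a disjoint sub-collection. Determining it is a problem of T.~Rad\'o. In high dimension the best known estimates were $c\,2^{-d}/(d\log d)\leq \Gamma_d\leq 2^{-d}$, the lower one being due to Dall'Ara.

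We improve both, by showing that
\[
\frac{2^{-d}}{d+2}\leq \Gamma_d\leq \frac{95}{96}\,2^{-d}\qquad (d\geq 2),
\]
and that $\Gamma_d\geq (2/\log 2-o(1))2^{-d}/d$. In the plane we raise the lower bound from $1/8.48$ to $1/7.24$. We also prove that the fractional version of the problem has constant exactly $2^{-d}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper, cubes are closed and have sides parallel to the axes, so two cubes that touch are not disjoint. We write $\ell(Q)$ for the side length of $Q$, $|E|$ for the Lebesgue measure of $E$, and $U(\C)$ for the union of a collection $\C$. Our starting point is a classical result of 1908.

\begin{thm}[Vitali covering lemma \cite{Vitali}]\label{thm:vitali}
Every finite collection $\C$ of cubes in $\R^d$ contains a disjoint sub-collection $\cS$ with $|U(\cS)|\geq 3^{-d}|U(\C)|$.
\end{thm}

Let $\Gamma_d$ be the best constant that can stand in place of $3^{-d}$, and let $\gamma_d$ be the best constant when all the cubes have the same size. The $2^d$ unit cubes around a lattice point show that $\Gamma_d\leq\gamma_d\leq 2^{-d}$. T.~Rad\'o \cite{TRado} proved that $\Gamma_1=\frac12$ and asked about the plane. The general question is Problem D6 in \cite{CFG}, and its history is told in the recent survey \cite{DD}. For congruent cubes it was answered by Sokolin, and again by Besicovitch and R.~Rado, by averaging over the translates of a lattice.

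\begin{thm}[Congruent cubes \cite{Sokolin, RRado}]\label{thm:congruent}
$\gamma_d=2^{-d}$.
\end{thm}

Cubes of different sizes behave differently. Ajtai \cite{Ajtai} found that $\Gamma_2<\frac14$, and Bereg, Dumitrescu and Jiang \cite{BDJ} obtained
\begin{equation}\label{eq:BDJ}
\frac{1}{8.4797}\leq \Gamma_2\leq \frac14-\frac1{384}.
\end{equation}
In general dimension, the lower bounds of \cite{RRado, BDJ} do not go beyond $(3^d-\frac12)^{-1}$. The correct exponential rate was found by Dall'Ara \cite{DallAra}, who proved that
\begin{equation}\label{eq:dallara}
\Gamma_d\geq (e^{-1}+o(1))\frac{2^{-d}}{d\log d},
\end{equation}
with an explicit version that beats Theorem \ref{thm:vitali} for $d\geq 14$. As far as we know, \eqref{eq:dallara} and $\Gamma_d\leq 2^{-d}$ are the best asymptotic bounds to date; see \cite{DD}. Our main result removes the logarithm.

\begin{thm}[Vitali covering lemma for cubes with linear loss]\label{thm:main}
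As $d\to\infty$,
\begin{equation}\label{eq:main}
\Gamma_d\geq \left(\frac{2}{\log 2}-O\left(\frac{\log d}{d}\right)\right)\frac{2^{-d}}{d}.
\end{equation}
Moreover, $\Gamma_d\geq 2^{-d}/(d+2)$ for every $d\geq 1$, and $\Gamma_d\geq 2^{-d}/d$ for every $d\geq 9$.
\end{thm}

In low dimensions we use a separate argument. Together, the two methods improve the lower bounds quoted above in every dimension $d\geq 2$ (see Section \ref{sec:numerics}). In Rad\'o's original setting we get the following.

\begin{thm}[Squares in the plane]\label{thm:plane}
$\Gamma_2\geq \left(3+\frac83\sqrt[3]{4}\right)^{-1}>1/7.24$.
\end{thm}

The survey \cite{DD} points out that the strict inequality $\Gamma_d<2^{-d}$ is expected for all $d\geq2$, but has not been addressed beyond the plane. We prove it, with a gap that does not depend on the dimension.

\begin{thm}[Upper bound]\label{thm:upper}
$\Gamma_d\leq \frac{95}{96}\,2^{-d}$ for every $d\geq 2$.
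\end{thm}

One would like to know whether $\Gamma_d\geq c\,2^{-d}$ for an absolute constant $c>0$. We do not settle this: our upper and lower bounds still differ by a factor of order $d$. We do prove such a bound when the side lengths are powers of two (Section \ref{sec:upper}). We also show that there is no loss at all if disjointness is relaxed to its fractional form (Section \ref{sec:fractional}).

The logarithm disappears for the following reason. As in \cite{DallAra}, we keep only the cubes whose sizes lie in narrow, well separated windows. In \cite{DallAra}, a small cube is discarded if it meets any surviving larger cube, and this forces a ratio of order $d$ between consecutive windows. We discard it only if it meets a \emph{selected} larger cube, and then a ratio of $2$ is enough.

\section{A sharper reduction to unit scale}\label{sec:reduction}

The idea just described works in any normed space $X$ of dimension $d$, and we present it first in that generality, with the notation of \cite{DallAra}. For a finite collection $\C$ of closed balls, let $\Phi(\C)$ be the maximum of $|U(\cS)|/|U(\C)|$ over its disjoint sub-collections $\cS$. For $S\subseteq(0,\infty)$, let $\Gamma(X;S)$ be the infimum of $\Phi(\C)$ over collections with radii in $S$. Put $\Gamma(X)=\Gamma(X;(0,\infty))$ and $\gamma(X)=\Gamma(X;\{1\})$. Thus $\Gamma_d=\Gamma(\ell_\infty^d)$ and $\gamma_d=\gamma(\ell^d_\infty)$, and it is classical \cite{RRado} that
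\[
3^{-d}\leq\Gamma(X)\leq \gamma(X)\leq 2^{-d}.
\]
If $B$ is a ball, $tB$ is the concentric ball with $t$ times the radius.

\begin{thm}[Reduction to unit scale]\label{thm:reduction}
For every normed space $X$ of dimension $d$,
\[
\Gamma(X)\geq \frac{\gamma(X)}{2e\,\bigl(1+2\log(3^d\gamma(X))\bigr)}\geq \frac{\gamma(X)}{2e(d+1)}.
\]
\end{thm}

This sharpens the bound $\Gamma(X)\geq (e^{-1}+o(1))\gamma(X)/(d\log d)$ of \cite{DallAra}. By Theorem \ref{thm:congruent}, it already gives \eqref{eq:main} with a smaller constant. The proof rests on the next lemma. Its counterpart in \cite{DallAra} has the product of $\gamma(X)^{-1}$ and a term of the form $(1+2/\lambda)^d$, where we have their sum.

\begin{lem}[Lacunary radii]\label{lem:lacunary}
Let $\lambda\geq\mu>1$ and $\rho_0>0$. Put $\rho_m=\rho_0\lambda^m$ and $S=\bigcup_{m\in\Z}(\rho_m/\mu,\rho_m]$. Then
\[
\Gamma(X;S)\geq \mu^{-d}\left(\gamma(X)^{-1}+(1+2/\lambda)^d\right)^{-1}.
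\]
\end{lem}

\begin{proof}
Let $\C$ have radii in $S$, and let $\C_m$ consist of its balls with radius in $(\rho_m/\mu,\rho_m]$. For $B\in\C_m$, let $\widetilde B$ be the concentric ball of radius $\rho_m$, so that $|\widetilde B|\leq\mu^d|B|$.

We choose $\cS_m\subseteq\C_m$ in order of decreasing $m$. Let $\C_m'$ be the set of balls in $\C_m$ that meet no ball chosen earlier. Applying the definition of $\gamma(X)$ to the congruent balls $\widetilde B$, $B\in\C_m'$, we find a disjoint $\cS_m\subseteq\C'_m$ with
\[
|U(\C_m')|\leq\gamma(X)^{-1}\sum_{B\in\cS_m}|\widetilde B|.
\]
The collection $\cS=\bigcup_m\cS_m$ is disjoint. A ball in $\C_k\setminus\C_k'$ meets some $B\in\cS_m$ with $m>k$ and has radius at most $\rho_m/\lambda$, so it lies in $(1+2/\lambda)\widetilde B$. Hence
\[
|U(\C)|\leq \left(\gamma(X)^{-1}+(1+2/\lambda)^d\right)\sum_{B\in\cS}|\widetilde B|,
\]
and the last sum is at most $\mu^d|U(\cS)|$.
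\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $K=\log(3^d\gamma(X))$, so that $0\leq K\leq d\log\frac32$ and in particular $2K\leq d$. Put $J=\lfloor 2K\rfloor+1$, $\mu=e^{1/d}$ and $\lambda=\mu^J$. The half-line $(0,\infty)$ is the union of $J$ sets $S$ as in Lemma \ref{lem:lacunary}. Given $\C$, the balls with radii in one of these sets cover at least $|U(\C)|/J$. Therefore
\[
\Gamma(X)^{-1}\leq eJ\left(\gamma(X)^{-1}+e^{d\psi(J/d)}\right),\qquad \psi(t):=\log(1+2e^{-t}).
\]
The function $\psi$ is convex and decreasing, with $\psi(0)=\log3$ and $\psi(\log 2)=\log 2$. The point $t_0=\frac{K\log 2}{d\log(3/2)}$ lies in $[0,\log 2]$, and $t_0\leq J/d$ because $\log 2<2\log\frac32$. So $\psi(J/d)\leq\psi(t_0)\leq\log 3-K/d$, that is, $e^{d\psi(J/d)}\leq\gamma(X)^{-1}$.
\end{proof}

\section{Weighted lattices and proof of the main estimate}\label{sec:lattice}

For cubes we can do better by opening up the proof of Theorem \ref{thm:congruent}, since a single lattice can serve cubes of several sizes at once.

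\begin{prop}\label{prop:lattice}
Let $\lambda>2$ and $0<\theta<1$ satisfy
\begin{equation}\label{eq:conditions}
(2/\lambda)^d\leq\theta,\qquad (1-\theta)\,2^{-d}\left((1+2/\lambda)^{d+1}-1\right)\leq\theta.
\end{equation}
Then
\begin{equation}\label{eq:lattice}
\Gamma_d\geq\frac{2^{-d}}{\log\lambda}\left(\frac{1-\theta+\theta\log\theta}{d}+\frac{1-\theta}{d+2}\right).
\end{equation}
\end{prop}

Fix a collection $\C=\{Q_1,\dots,Q_n\}$ with side lengths $\ell_1\geq\dots\geq\ell_n$. The sets
\begin{equation}\label{eq:Ej}
E_j=Q_j\setminus\bigcup_{i<j}Q_i
\end{equation}
partition $U(\C)$. We need two lemmas. The first combines the lattice averaging of \cite{Sokolin, RRado} with a variant of the standard proof that dilating balls about their centers by $t>1$ multiplies the measure of their union by at most $t^d$ (see, e.g., \cite{HP}).

\begin{lem}[One lattice for many sizes]\label{lem:onelattice}
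Let $\rho>0$, let $I$ be a set of indices with $\ell_j<2\rho$, and let $w_j\geq0$ for $j\in I$. Put $a_j=\min\{1,2\rho/\ell_j-1\}$. There is $S\subseteq I$ such that the cubes $Q_j$, $j\in S$, are disjoint and
\[
\sum_{j\in S}w_j\geq(2\rho)^{-d}\sum_{j\in I}w_j\,a_j^d\,|E_j|.
\]
\end{lem}

\begin{proof}
Let $c_j$ be the center of $Q_j$, and let $F_j=c_j+a_j(E_j-c_j)\subseteq a_jQ_j$. We claim that the sets $F_j$, $j\in I$, are disjoint. The margin between $a_jQ_j$ and $Q_j$ is
\[
e_j=(1-a_j)\ell_j/2=\max\{\ell_j-\rho,0\},
\]
which is non-increasing in $j$. Suppose that $y\in F_i\cap F_j$ with $i<j$, and write $y=c_j+a_j(x-c_j)$ with $x\in E_j$. Then $\|x-y\|_\infty\leq e_j\leq e_i$ and $y\in a_iQ_i$, so $x\in Q_i$. This contradicts \eqref{eq:Ej} and proves the claim.

Since $(1+a_j)\ell_j/2\leq\rho$, we have $Q_j\subseteq y+[-\rho,\rho]^d$ for every $y\in F_j$. Take $q>2\rho$, let $\Lambda$ be a uniformly random translate of $q\Z^d$, and let $S=\{j\in I: F_j\cap\Lambda\neq\emptyset\}$. Distinct indices in $S$ correspond to distinct points of $\Lambda$, so their cubes are disjoint. Each $F_j$ contains at most one point of $\Lambda$, so $j\in S$ with probability $q^{-d}a_j^d|E_j|$. Some translate therefore gives the desired inequality with $q$ in place of $2\rho$. As $I$ has finitely many subsets, we may let $q\to2\rho$.
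\end{proof}

Now fix $\lambda$ and $\theta$ as in \eqref{eq:conditions}, and define
\[
\kappa(t)=\begin{cases} t^d-\theta & \text{if }\theta^{1/d}<t\leq1,\\ (1-\theta)(2-t)^d & \text{if }1\leq t<2,\\ 0&\text{otherwise.}\end{cases}
\]
Given $\rho_0>0$, put $\rho_m=\rho_0\lambda^m$ and $I_m=\{j:\theta^{1/d}\rho_m<\ell_j<2\rho_m\}$ for $m\in\Z$. The first condition in \eqref{eq:conditions} says that $2\rho_{m-1}\leq\theta^{1/d}\rho_m$. So the sets $I_m$ are disjoint, and $\ell_j<\ell_i$ whenever $j\in I_k$, $i\in I_m$ and $k<m$. For $j\in I_m$, let
\[
v_j=2^{-d}\kappa(\ell_j/\rho_m)\,|E_j|.
\]
Our aim is a disjoint sub-collection of volume at least $\sum_j v_j$. The second lemma bounds the part of this sum that is lost by selecting one cube.

\begin{lem}[Cost of a selection]\label{lem:cost}
Let $i\in I_m$, and let $N_i$ be the set of $j\in\bigcup_{k<m}I_k$ such that $Q_j$ meets $Q_i$. Then
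\[
\sum_{j\in N_i}v_j\leq\theta\max\{\ell_i,\rho_m\}^d.
\]
\end{lem}

\begin{proof}
By scaling we may assume that $\rho_m=1$. Let $\delta(x)$ be the $\ell_\infty$ distance from $x$ to $Q_i$. Let $\chi(t)$ equal $1$ on $[0,1]$, $(2-t)^d$ on $[1,2]$, and $0$ afterwards. Then $\chi$ is non-increasing and $\kappa\leq(1-\theta)\chi$.

If $j\in N_i\cap I_k$ and $x\in E_j$, then $x\notin Q_i$ because $j>i$, and $\ell_j/\rho_k\geq\lambda\ell_j\geq\lambda\delta(x)$. As the sets $E_j$ are disjoint,
\[
\sum_{j\in N_i}v_j\leq\frac{1-\theta}{2^d}\int_{\R^d\setminus Q_i}\chi(\lambda\delta(x))\,dx
=\frac{1-\theta}{2^d}\int_0^\infty\chi(\lambda s)\,2d(\ell_i+2s)^{d-1}\,ds.
\]
With $b=2/\lambda$ and $t=\lambda s$, the last integral is at most
\[
\max\{\ell_i,1\}^d\int_0^2\chi(t)\,bd(1+bt)^{d-1}\,dt.
\]
Here the interval $[0,1]$ contributes $(1+b)^d-1$. For $t=1+u\in[1,2]$ we have
\[
(1-u)^d(1+b+bu)^{d-1}\leq(1+b)^{d-1}e^{-du/(1+b)},
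\]
so $[1,2]$ contributes at most $b(1+b)^d$. The total is at most $(1+b)^{d+1}-1$, and the second condition in \eqref{eq:conditions} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
In the spirit of the local-ratio method \cite{BE}, we weigh each cube by its volume minus its cost. For $j\in I_m$, let
\[
w_j=\ell_j^d-\theta\max\{\ell_j,\rho_m\}^d>0.
\]
With $\rho=\rho_m$ in Lemma \ref{lem:onelattice}, the definition of $\kappa$ gives $(2\rho_m)^{-d}w_ja_j^d|E_j|=v_j$.

Proceed in order of decreasing $m$. Let $I_m'$ be the set of $j\in I_m$ such that $Q_j$ meets no cube selected earlier. Lemma \ref{lem:onelattice} selects disjoint cubes, indexed by $S_m\subseteq I_m'$, with $\sum_{j\in S_m}w_j\geq\sum_{j\in I_m'}v_j$. The cubes indexed by $S=\bigcup_mS_m$ are disjoint, and every index in $I_k\setminus I'_k$ belongs to $N_i$ for some $i\in S$. By Lemma \ref{lem:cost},
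\[
2^{-d}\sum_{j=1}^n|E_j|\sum_{m\in\Z}\kappa(\ell_j/\rho_m)
\leq\sum_{i\in S}\Bigl(w_i+\sum_{j\in N_i}v_j\Bigr)\leq\sum_{i\in S}\ell_i^d\leq\Phi(\C)\,|U(\C)|.
\]
This holds for every $\rho_0$. Taking $\rho_0=\lambda^\tau$ and integrating over $\tau\in[0,1]$, we get
\[
\Phi(\C)\geq\frac{2^{-d}}{\log\lambda}\int_0^\infty\kappa(t)\,\frac{dt}{t}.
\]
The integral over $(0,1]$ equals $(1-\theta+\theta\log\theta)/d$. Since $1/t\geq 2-t$, the integral over $[1,2]$ is at least $(1-\theta)/(d+2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
For $d\geq2$, let $\theta=1/d$ and $z=(2d)^{-1/(d+1)}\in(\frac12,1)$, and define $\lambda>2$ by $2/\lambda=2z-1$. Then
\[
(2/\lambda)^d\leq z^{2d}\leq z^{d+1}<\theta,\qquad 2^{-d}(1+2/\lambda)^{d+1}=2z^{d+1}=\theta,
\]
so \eqref{eq:conditions} holds. Since $\log\lambda=\log2+O(\frac{\log d}{d})$, estimate \eqref{eq:main} follows from \eqref{eq:lattice}.
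\end{proof}

The explicit bounds in Theorem \ref{thm:main} are verified in Section \ref{sec:numerics}.

\section{An exchange argument and low dimensions}\label{sec:exchange}

For $0<\alpha<1$, put
\[
c_\alpha=\alpha^\alpha(1-\alpha)^{1-\alpha}\geq\tfrac12,\qquad g(\alpha)=\max\{2^{1-\alpha},\,1+c_\alpha\}.
\]

\begin{prop}\label{prop:exchange}
For every $d\geq 1$,
\begin{equation}\label{eq:exchange}
\Gamma_d^{-1}\leq1+\sum_{k=1}^d\binom dk2^{k-1}\,g\Bigl(\frac{k}{d+1}\Bigr).
\end{equation}
\end{prop}

Replacing $g$ by $2$ would give Vitali's constant $3^d$. The gain comes from the possibility of exchanging one selected cube for two. Exchanges of this kind were used in \cite{RRado, BDJ} and, for congruent bodies, by Xie and Ge \cite{XG}. The idea of maximizing a higher power of the weights is due to Berman \cite{Berman}, in the context of claw-free graphs.

Fix $\C$ and put $p=d+1$. Let $\cS$ be a disjoint sub-collection that maximizes $\sum_{Q\in\cS}\ell(Q)^p$. For $R\in\C$, define
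\[
W(R)=\sum_{Q\in\cS:\ Q\cap R\neq\emptyset}\ell(Q)^p.
\]
We may insert $R$ into $\cS$ and delete the cubes that it meets, or do the same with two disjoint cubes at once. By maximality,
\begin{align}
W(R)&\geq\ell(R)^p,\label{eq:swap1}\\
W(R)+W(R')&\geq\ell(R)^p+\ell(R')^p+\ell(Q)^p,\label{eq:swap2}
\end{align}
where in \eqref{eq:swap2} the cubes $R,R'\in\C$ are disjoint and both meet $Q\in\cS$.

\begin{lem}[Opposite sides]\label{lem:opposite}
Suppose that $Q=[0,1]^d$ belongs to $\cS$ and that $R,R'\in\C$ meet $Q$. Suppose also that, for some $i$ and some $t,t'>0$, the cube $R$ contains a point with $x_i=1+t$ and $R'$ contains a point with $x_i=-t'$. Then, for $1\leq k\leq d$,
\[
\frac{t^k}{W(R)}+\frac{t'^k}{W(R')}\leq g(k/p),
\]
and each of the two terms is at most $1$.
\end{lem}

\begin{proof}
Write $\ell=\ell(R)$, $\ell'=\ell(R')$ and $\alpha=k/p$. We have $t\leq\ell$ and, by \eqref{eq:swap1}, $W(R)\geq\max\{1,\ell\}^p$. The same holds for $R'$, so each term is at most $1$.

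Assume first that $R$ meets $R'$. Then $\ell+\ell'\geq1+t+t'$, so by symmetry we may suppose that $t'\leq\ell'-\frac12$. Since $p\geq k+1$,
\[
\frac{t'^k}{W(R')}\leq\frac{\ell'-\frac12}{\max\{1,\ell'\}^2}\leq\frac12,
\]
and the sum is at most $\frac32\leq g(\alpha)$.

Assume now that $R$ and $R'$ are disjoint. The numbers $u=W(R)-\ell^p$ and $u'=W(R')-\ell'^p$ are non-negative, and $u+u'\geq1$ by \eqref{eq:swap2}. Taking $a=\ell^p$, we see that the first term is at most
\[
h(u):=\sup_{a>0,\ a+u\geq1}\frac{a^\alpha}{a+u}=
\begin{cases}(1-u)^\alpha&\text{if }u\leq1-\alpha,\\ c_\alpha u^{\alpha-1}&\text{if }u\geq1-\alpha.\end{cases}
\]
The formula holds because the quotient increases up to $a=\alpha u/(1-\alpha)$ and then decreases. Likewise, the second term is at most $h(u')$. As $h$ is decreasing, it suffices to show that $H(v)=h(v)+h(1-v)$ is at most $g(\alpha)$ on $[0,\frac12]$.

Note that $H(0)=1+c_\alpha$. For $0\leq v\leq\min\{\alpha,1-\alpha\}$ we have $H(v)=f(1-v)$, where
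\[
f(y)=y^\alpha+c_\alpha y^{\alpha-1},\qquad f'(y)=y^{\alpha-2}\bigl(\alpha y-(1-\alpha)c_\alpha\bigr).
\]
If $\alpha\leq\frac12$, then $H(v)=(1-v)^\alpha+v^\alpha\leq2^{1-\alpha}$ on $[\alpha,\frac12]$. On $[0,\alpha]$ the maximum of $H$ is at an endpoint, since $f$ has no local maximum.

If $\alpha>\frac12$, then $c_\alpha\leq\alpha$, so $f$ increases on $[\alpha,1]$ and $H$ decreases on $[0,1-\alpha]$. On $[1-\alpha,\frac12]$ we have $H(v)=c_\alpha(v^{\alpha-1}+(1-v)^{\alpha-1})$, which decreases too. Hence $H\leq H(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
For $x\in U(\C)$, let $R_x$ be a cube of $\C$ that contains $x$ and has the largest possible value of $W$, with ties broken by a fixed ordering of $\C$. For $Q\in\cS$, let $A_Q$ be the set of $x\in U(\C)$ such that $R_x$ meets $Q$. By the definition of $W$,
\[
|U(\C)|=\sum_{Q\in\cS}\int_{A_Q}\frac{\ell(Q)^p}{W(R_x)}\,dx.
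\]
We show that the term of $Q$ is at most $|Q|$ times the right-hand side of \eqref{eq:exchange}. By scaling we may take $Q=[0,1]^d$. The points of $Q$ contribute at most $1$, because $W(R_x)\geq W(Q)=1$ there.

Write $x\notin Q$ as $y+s\omega$, where $y$ is the Euclidean projection of $x$ onto $Q$, $s>0$ and $\|\omega\|_\infty=1$. The sign vector $\sigma\in\{-1,0,1\}^d\setminus\{0\}$ of $\omega$ divides the complement of $Q$ into regions $\Omega_\sigma$. If $\sigma$ has $k$ non-zero entries, $\Omega_\sigma$ is the product of a unit $(d-k)$-cube and a $k$-dimensional orthant, and its part with $s\leq1$ has volume $1$. So Lebesgue measure on $\Omega_\sigma$ is the product of $ks^{k-1}ds$ and a probability measure on the rays $(y,\omega)$.

Fix a ray in $\Omega_\sigma$ that meets $A_Q$. Among the cubes $R_x$ with $x\in A_Q$ on this ray, let $R$ be one that extends furthest along the ray, say up to $y+t\omega$. Each side of $R$ meets $[0,1]$ and contains the corresponding coordinate of $y+t\omega$, so it also contains that of $y$. Thus $R$ contains the whole segment from $y$ to $y+t\omega$, and $W(R_x)\geq W(R)$ on this segment. Therefore
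\begin{equation}\label{eq:ray}
\int_{\{s:\ y+s\omega\in A_Q\}}\frac{ks^{k-1}}{W(R_{y+s\omega})}\,ds\leq\frac{t^k}{W(R)}.
\end{equation}
The reflection in the center of $Q$ pairs the rays of $\Omega_\sigma$ with those of $\Omega_{-\sigma}$ and preserves their measure. Apply Lemma \ref{lem:opposite} to two paired rays, with an index $i$ such that $|\omega_i|=1$. It shows that their integrals \eqref{eq:ray} add up to at most $g(k/p)$. This remains true if one of the rays misses $A_Q$, as each integral is at most $1$. Hence $\Omega_\sigma\cup\Omega_{-\sigma}$ contributes at most $g(k/p)$. There are $\binom dk2^{k-1}$ such pairs of regions for each $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We have $g(\frac13)=\sqrt[3]4$ and $g(\frac23)=1+\frac13\sqrt[3]4$. So \eqref{eq:exchange} gives
\[
\Gamma_2^{-1}\leq1+2g(\tfrac13)+2g(\tfrac23)=3+\tfrac83\sqrt[3]4=7.233\ldots\qedhere
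\]
\end{proof}

\section{Adding a dimension and proof of the upper bound}\label{sec:upper}

Let $\Gamma_d^*\geq\Gamma_d$ be the infimum of $\Phi(\C)$ over finite collections of cubes in $\R^d$ with side lengths in $\{1,2\}$. The construction behind the upper bound in \eqref{eq:BDJ} uses only these two sizes (see \cite{BDJ}, and its description in \cite[Section 5]{DD}). It therefore shows that
\begin{equation}\label{eq:twosizes}
\Gamma_2^*\leq\frac14-\frac1{384}=\frac{95}{96}\cdot\frac14.
\end{equation}
The ratio $2$ between the sizes is what lets us pass to higher dimensions without loss.

\begin{lem}[Adding a dimension]\label{lem:lift}
$\Gamma^*_{d+1}\leq\frac12\Gamma_d^*$.
\end{lem}

\begin{proof}
Let $\C$ be a collection in $\R^d$ with side lengths in $\{1,2\}$, and let $n\geq1$. Let $\C'$ consist of the cubes
\[
Q\times[k\ell(Q),(k+1)\ell(Q)],\qquad Q\in\C,\quad k=0,1,\dots,2n/\ell(Q)-1.
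\]
Then $|U(\C')|=2n|U(\C)|$. Consider the $n+1$ hyperplanes $x_{d+1}=0,2,\dots,2n$. A cube of $\C'$ with side $\ell$ meets exactly $\ell$ of them, so its volume is the sum of the $d$-dimensional volumes of its sections. If $\cS'\subseteq\C'$ is disjoint, its sections by one hyperplane form a copy of a disjoint sub-collection of $\C$. Hence $|U(\cS')|\leq(n+1)\Phi(\C)|U(\C)|$, which gives $\Phi(\C')\leq\frac{n+1}{2n}\Phi(\C)$. Let $n\to\infty$ and take the infimum over $\C$.
\end{proof}

Theorem \ref{thm:upper} follows from \eqref{eq:twosizes} and Lemma \ref{lem:lift} by induction. Using also Lemma \ref{lem:lacunary} with $\lambda=2$ and $\mu\to1$, we obtain the exact order of magnitude when the sizes are powers of two:
\[
\tfrac12\cdot2^{-d}\leq\Gamma\bigl(\ell_\infty^d;\{2^m:m\in\Z\}\bigr)\leq\tfrac{95}{96}\cdot2^{-d}\qquad(d\geq2).
\]

\section{The fractional problem}\label{sec:fractional}

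A disjoint sub-collection amounts to a choice of weights $\nu_j\in\{0,1\}$ with $\sum_j\nu_j\mathbf 1_{Q_j}\leq1$. If real weights are allowed, the value $2^{-d}$ that Rad\'o expected in the plane is correct, in every dimension and for every norm.

\begin{thm}[Optimal fractional Vitali covering lemma]\label{thm:fractional}
Let $\C=\{B_1,\dots,B_n\}$ be a collection of balls in a normed space of dimension $d$. There are weights $\nu_j\geq0$ such that
\[
\sum_j\nu_j\mathbf 1_{B_j}\leq1\ \text{ everywhere},\qquad\sum_j\nu_j|B_j|=2^{-d}|U(\C)|.
\]
The constant $2^{-d}$ cannot be increased.
\end{thm}

\begin{proof}
Order the radii so that $r_1\geq\dots\geq r_n$, define $E_j$ as in \eqref{eq:Ej}, and put $\nu_j=2^{-d}|E_j|/|B_j|$. The required identity is then clear.

Fix a point $y$, and let $B$ be the unit ball. For the indices $j$ with $y\in B_j$, the sets $(E_j-y)/r_j$ lie in $2B$. They are also disjoint. Indeed, suppose that $i<j$, $x\in E_j$, $x'\in E_i$ and $(x-y)/r_j=(x'-y)/r_i$. Then $x$ lies on the segment from $y$ to $x'$, hence in $B_i$, which is impossible. It follows that $\sum_{j:\,y\in B_j}|E_j|/r_j^d\leq2^d|B|$, that is, $\sum_j\nu_j\mathbf 1_{B_j}(y)\leq1$.

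For sharpness, take unit balls that contain the origin and nearly fill $2B$. Any admissible weights have sum at most $1$.
\end{proof}

In particular, if a measure $m$ satisfies $m(B_j)\geq|B_j|$ for all $j$, then its total mass is at least $\sum_j\nu_jm(B_j)\geq2^{-d}|U(\C)|$. So an upper bound for $\Phi(\C)$ obtained by exhibiting such a measure can never go below $2^{-d}$.

The same observation determines the weak $(1,1)$ constant of the uncentered maximal operator $M$ associated with any norm on $\R^d$. Cover a compact subset of $\{Mf>t\}$ by finitely many balls on which $|f|$ has average greater than $t$, and take $dm=t^{-1}|f|\,dx$. This gives
\[
|\{Mf>t\}|\leq2^d\,\|f\|_1/t,
\]
and approximations of a point mass show that $2^d$ is optimal. We have not found this statement in the literature for $d\geq2$.

\section{Numerics}\label{sec:numerics}

We now complete the proof of Theorem \ref{thm:main}. For $d\geq9$, use Proposition \ref{prop:lattice} with $\lambda=4$ and $\theta=\frac1{10}$. The first condition in \eqref{eq:conditions} is clear. The quantity $2^{-d}((3/2)^{d+1}-1)$ decreases with $d$, and at $d=9$ it equals $0.1106\ldots<\frac19$, so the second condition holds too. Thus
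\[
d\,2^d\,\Gamma_d\geq\frac{1}{\log4}\left(0.669+0.9\cdot\frac{9}{11}\right)>1\qquad(d\geq9).
\]

For $2\leq d\leq8$ we evaluate \eqref{eq:exchange} or \eqref{eq:lattice}, rounding upwards. The conditions \eqref{eq:conditions} are checked by substitution.

\begin{center}
\begin{tabular}{|r|l|r|r|r|}
\hline
$d$ & estimate used & upper bound for $\Gamma_d^{-1}$ & $(d+2)2^d$ & $3^d$\\
\hline
2 & \eqref{eq:exchange} & 7.24 & 16 & 9\\
3 & \eqref{eq:exchange} & 21.33 & 40 & 27\\
4 & \eqref{eq:exchange} & 63.17 & 96 & 81\\
5 & \eqref{eq:exchange} & 189.02 & 224 & 243\\
\hline
6 & \eqref{eq:lattice}, $\lambda=5$, $\theta=0.13$ & 492 & 512 & 729\\
7 & \eqref{eq:lattice}, $\lambda=4$, $\theta=0.162$ & 1040 & 1152 & 2187\\
8 & \eqref{eq:lattice}, $\lambda=4$, $\theta=0.13$ & 2183 & 2560 & 6561\\
\hline
\end{tabular}
\end{center}

Together with $\Gamma_1=\frac12$, this proves that $\Gamma_d\geq2^{-d}/(d+2)$ for all $d$.

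Finally, we compare with earlier work. Our bound for $\Gamma_d^{-1}$ is below $3^d-\frac12$ for every $d\geq2$, and below $8.4797$ for $d=2$. The explicit bounds for $\Gamma_d^{-1}$ in \cite{DallAra} have the form
\[
2^d(L+2)(2L)^{d/(L+1)}(1+1/L)^d,\qquad L=1,2,\dots,
\]
and each of them exceeds $2^d(L+2)(1+d/L)>(d+2)2^d$. Hence the lower bounds proved here are stronger in every dimension $d\geq2$.

\end{document}
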